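\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Ranked Pairs, Schulze, and Chains of Preferences:\\ Metric Distortion without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In metric voting, $m$ voters rank $n$ candidates by distance, and a rule that sees only the rankings tries to pick a candidate of small total distance to the voters. Its \emph{distortion} is the worst-case factor by which it misses the optimum. Kempe proved that the Ranked Pairs and Schulze rules have distortion $\Theta(\sqrt n)$. His upper bound passes through a dual linear program, an interpretation of the dual as a flow, and a bound on costs along chains of preferences.

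We prove this theorem, with better constants on both sides, using none of these tools. The upper bound needs one application of the triangle inequality and one count of voters. We also give short direct proofs of the flow lemma and the chain bound in their full generality. Finally, a refinement of the count shows that both rules have distortion $\sqrt n+O(1)$, which closes the factor-4 gap between Kempe's bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ranked ballot says which of two candidates a voter likes better, but not by how much. The metric distortion framework of Anshelevich et al.~\cite{ABEPS} measures the price of this missing information. Voters and candidates lie in an unknown metric space, voters rank nearer candidates higher, and the cost of a candidate is his total distance to the voters.\footnote{As in \cite{Kempe}, voters are ``she'' and candidates are ``he.''} A rule is judged by the largest possible ratio between the cost of its winner and the minimum cost.

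No deterministic rule keeps this ratio below 3, and the Copeland rule keeps it at most 5 \cite{ABEPS}. Ranked Pairs \cite{Tideman} was once conjectured to achieve 3. Goel, Krishnaswamy, and Munagala \cite{GKM} refuted this with a lower bound of 5, which also applies to the Schulze rule \cite{Schulze}. Kempe \cite{Kempe} then determined the order of growth: with $n$ candidates, both rules asymptotically have distortion
\begin{equation}\label{eq:kempe}
\text{at least } \tfrac{\sqrt2}{2}\sqrt n
\qquad\text{and at most } 2\sqrt2\,\sqrt n+o(\sqrt n).
\end{equation}

The upper bound is the last of three results in \cite{Kempe}, each built on the one before. First, the dual of a linear program over metrics yields a \emph{flow lemma}. Second, a layered flow, whose cost is analyzed by splitting the layers into unimodal intervals, yields a \emph{chain bound}. This compares the costs of the two ends of a chain of pairwise preferences. Third, \eqref{eq:kempe} follows from a case distinction, with the chain bound handling one case and a lemma of \cite{ABEPS} the other.

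\subsection{Our Contribution}

We take \eqref{eq:kempe} to be the main theorem of \cite{Kempe}, and give it a direct proof. Since the flow lemma and the chain bound are of interest in themselves, we reprove them as well. The three proofs do not depend on each other, and none relies on an outside result.

In Section~\ref{sec:heights}, we give each candidate a \emph{height}, which measures how far he is from the optimum. A voter who prefers a high candidate to a low one must herself be far from the optimum (Lemma~\ref{lem:height}). This is all the geometry that we need. The same section derives the flow lemma from flow conservation.

In Section~\ref{sec:chains}, we prove the chain bound. Its statement involves a maximum-weight independent set, and our proof shows why: after scaling, the drops in height along the chain form a fractional independent set of a path.

In Section~\ref{sec:rp}, we prove the main theorem, in the stronger form that the distortion lies between $\sqrt{n-1}$ and $2\lceil\sqrt n\rceil+3$ for every $n\ge2$. The idea of the upper bound is as follows. Both rules supply a path from the winner to the optimum on which no step is opposed by more than $q$ voters, where $q$ is the number who prefer the winner to the optimum. Most voters support all steps of the steepest of about $\sqrt n$ segments of this path, and so are moderately far from the optimum. The $q$ voters are very far from it. When the two contributions are added, $q$ cancels. A reader interested only in this theorem needs just Lemmas~\ref{lem:path} and~\ref{lem:height} beforehand.

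Section~\ref{sec:sharp} goes beyond \eqref{eq:kempe}, and lowers the upper bound to $\sqrt{n-1}+10$. To our knowledge, the leading constant had not been determined before.

\subsection{Additional Related Work}

Several of our ingredients are borrowed. The inequalities of Lemma~\ref{lem:height} underlie the \emph{biased metrics} of Charikar and Ramakrishnan \cite{CR}. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW} refined that framework and used it to shorten the proofs of several earlier results, including ones from \cite{ABEPS,MW}. This is the work closest to ours in method, although we do not need its reduction to extremal metrics. Cutting the path into segments and taking a union bound within a segment is Kempe's idea \cite{Kempe}. Our lower bound is his staggered block construction, written as one formula and combined with the voter multiplicities of \cite{GKM}. What we add is the count in Theorem~\ref{thm:main}, its refinement in Proposition~\ref{prop:sharp}, and the fractional independent set argument.

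We know of no proof of \eqref{eq:kempe}, or of the general chain bound, other than those in \cite{Kempe}. Kempe remarks there that the chain bound with equal fractions would admit a simpler proof. His earlier direct argument for chains \cite{KempeComm} loses a factor exponential in their length. Anagnostides, Fotakis, and Patsilinakos \cite{AFP} apply the chain bound to voting with limited information. Biased metrics also underlie recent rules based on pairwise comparisons \cite{CRTW,LW}.

The remaining part of \cite{Kempe} concerns the conjecture that some deterministic rule has distortion 3. This was proved by Gkatzelis, Halpern, and Shah \cite{GHS}, and more simply by Kizilkaya and Kempe \cite{KK}. We do not revisit it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Voters, Candidates, and Distortion}

Let $V$ be a set of $m$ voters and $X$ a set of $n\ge2$ candidates. Voter $v$ has a strict total order $\succ_v$ on $X$, and $x\succeq_v y$ means that $x\succ_v y$ or $x=y$. As in \cite{Kempe}, a \emph{(pseudo-)metric} is a function $d:V\times X\to\mathbb R_{\ge0}$ with
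\begin{equation}\label{eq:tri}
d(v,x)\le d(v,y)+d(v',y)+d(v',x)\qquad\text{for all } v,v'\in V,\ x,y\in X.
\end{equation}
We always assume that $d$ is \emph{consistent} with the rankings: $x\succ_v y$ implies $d(v,x)\le d(v,y)$.

The \emph{social cost} of $x$ is $C(x)=\sum_v d(v,x)$. The \emph{distortion} of a rule on $n$ candidates is the supremum of $C(w)/\min_x C(x)$, where $w$ is the rule's winner. The supremum is over all electorates, rankings, and consistent metrics.

\subsection{Ranked Pairs and the Schulze Rule}

The \emph{weight} $p_{x,y}$ of an ordered pair of distinct candidates is the fraction of voters with $x\succ_v y$. We say that these voters \emph{support} $(x,y)$, and that the others \emph{oppose} it.

Ranked Pairs goes through the ordered pairs from heaviest to lightest, breaking ties arbitrarily. It keeps each pair as a directed edge unless this closes a cycle. The winner is the candidate left with no incoming edge.

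For the Schulze rule, the \emph{width} of a path of candidates is the least weight of its steps, and $s_{x,y}$ is the greatest width of a path from $x$ to $y$. The rule elects a candidate $w$ with $s_{w,y}\ge s_{y,w}$ for all $y\neq w$.

The upper bounds use only the following standard property.

\begin{lemma}\label{lem:path}
Let $w$ be the winner under either rule, let $y\ne w$, and let $q$ be the number of voters who prefer $w$ to $y$. There is a path $w=x_1,x_2,\dots,x_\ell=y$ of distinct candidates in which each step $(x_{i-1},x_i)$ is opposed by at most $q$ voters.
\end{lemma}

\begin{proof}
We need a path of width at least $p_{y,w}=1-q/m$. Ranked Pairs rejected $(y,w)$, so it had already kept a path from $w$ to $y$, made of pairs at least as heavy. For the Schulze rule, $s_{w,y}\ge s_{y,w}\ge p_{y,w}$.
\end{proof}

\section{Heights and Flows}\label{sec:heights}

\subsection{The Height of a Candidate}

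Fix a reference candidate $o$, who need not be optimal. Define
\[
r_v=d(v,o),\qquad h(x)=\max_{v}\,\bigl(d(v,x)-r_v\bigr).
\]
We call $h(x)$ the \emph{height} of $x$. It stands in for the distance from $x$ to $o$. Note that $h(o)=0$ and $\sum_v r_v=C(o)$.

\begin{lemma}\label{lem:height}
For all voters $v$ and candidates $x,y$:
\begin{enumerate}
\item[(a)] $d(v,x)\le r_v+h(x)$, and hence $C(x)\le C(o)+m\,h(x)$.
\item[(b)] If $x\succeq_v y$, then $h(x)-h(y)\le 2r_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the definition of $h$. By \eqref{eq:tri}, every voter $v'$ has $d(v',x)-r_{v'}\le r_v+d(v,x)$. Thus $h(x)\le r_v+d(v,x)\le r_v+d(v,y)\le 2r_v+h(y)$.
\end{proof}

\subsection{The Flow Lemma}

Consider the directed graph on $V\times X$ with a \emph{preference edge} $(v,x)\to(v,y)$ whenever $x\succ_v y$, and a \emph{sideways edge} $(v,x)\to(v',x)$ whenever $v\ne v'$.

\begin{proposition}[Flow lemma; {\cite[Section~3]{Kempe}}]\label{prop:flow}
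Let $w\ne o$. Let $f$ be a non-negative flow that has a source of one unit at each node $(v,w)$, has sinks only at nodes $(v,o)$, and is conserved elsewhere. Let
\[
\gamma_v=\sum_{e\text{ into }(v,o)}f_e+\sum_{x\ne o}\sum_{v'\ne v}\bigl(f_{(v,x)\to(v',x)}+f_{(v',x)\to(v,x)}\bigr).
\]
Then $C(w)\le\sum_v\gamma_v r_v\le C(o)\cdot\max_v\gamma_v$.
\end{proposition}

\begin{proof}
Put $\phi(v,x)=d(v,x)$ for $x\ne o$, and $\phi(v,o)=0$. By conservation,
\[
C(w)=\sum_{a\to b}f_{a\to b}\,\bigl(\phi(a)-\phi(b)\bigr).
\]
Along a preference edge into $(v,o)$, the value of $\phi$ falls by at most $r_v$, by consistency. Along a sideways edge $(v,x)\to(v',x)$ with $x\neq o$, it falls by at most $r_v+r_{v'}$, by \eqref{eq:tri}. Along any other edge, it does not fall. Collecting the coefficient of each $r_v$ gives the claim.
\end{proof}

This is weak duality carried out by hand, with no need to write down either linear program. We will not use Proposition~\ref{prop:flow} below.

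\section{Distortion Bounds along Chains of Preferences}\label{sec:chains}

Call a set of integers \emph{independent} if no two of its members are consecutive.

\begin{theorem}[Chain bound; {\cite[Section~4]{Kempe}}]\label{thm:chain}
Let $x_1,\dots,x_\ell$ be distinct candidates, $\ell\ge2$. For $2\le i\le\ell$, suppose that $(x_{i-1},x_i)$ has weight at least $p_i>0$. Put $\lambda_1=1$, $\lambda_2=2/p_2-1$, and $\lambda_i=2/p_i$ for $i\ge3$. Let $\Lambda$ be the maximum of $\sum_{i\in S}\lambda_i$ over independent sets $S\subseteq\{1,\dots,\ell\}$. Then $C(x_1)\le\Lambda\cdot C(x_\ell)$.
\end{theorem}

\begin{proof}
Take $o=x_\ell$ and write $c=C(o)$. For $i\ge2$, let $V_i$ be the set of supporters of $(x_{i-1},x_i)$, and let $\delta_i=\max\{0,\,h(x_{i-1})-h(x_i)\}$. By Lemma~\ref{lem:height}(b), every voter $v$ satisfies
\[
\delta_i\ind{v\in V_i}\le 2r_v,
\qquad
\delta_i\ind{v\in V_i}+\delta_{i+1}\ind{v\in V_{i+1}}\le 2r_v,
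\]
the latter for $i<\ell$. Indeed, if both terms of the sum are positive, they add up to $h(x_{i-1})-h(x_{i+1})$, and $x_{i-1}\succ_v x_{i+1}$. Set $u_i=p_im\delta_i/2$ for $i\ge2$, and $u_1=c-u_2$. Summing over the voters gives
\begin{equation}\label{eq:frac}
0\le u_i\le c\quad(1\le i\le\ell),\qquad u_i+u_{i+1}\le c\quad(1\le i<\ell).
\end{equation}

By Lemma~\ref{lem:height}(a), every voter has $d(v,x_1)\le r_v+h(x_2)+\delta_2$. A voter in $V_2$ even has $d(v,x_1)\le d(v,x_2)\le r_v+h(x_2)$. Since $h(x_2)\le\sum_{i\ge3}\delta_i$, we obtain
\[
C(x_1)\le c+(1-p_2)\,m\delta_2+m\sum_{i\ge3}\delta_i=\sum_{i=1}^{\ell}\lambda_iu_i .
\]

We finish with the usual rounding for bipartite graphs. Assign to $i$ the interval $[0,u_i)$ if $i$ is odd, and $(c-u_i,c]$ if $i$ is even. By \eqref{eq:frac}, consecutive indices get disjoint subintervals of $[0,c]$. So the indices whose intervals contain a given point are independent, and their $\lambda_i$ sum to at most $\Lambda$. Integrating over $[0,c]$ gives $\sum_i\lambda_iu_i\le\Lambda c$.
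\end{proof}

\subsection{Special Cases}

Suppose that all $p_i$ equal $p$. For even $\ell$, an independent set meets each of $\{1,2\},\{3,4\},\dots$ at most once, so $\Lambda\le\ell/p-1$. For odd $\ell$, the groups $\{1\},\{2,3\},\dots$ give $\Lambda\le(\ell-1)/p+1$. These are the uniform bounds of \cite{Kempe}. For $\ell=3$, the choice $p_2=p_3=1/2$ gives the bound 5 of \cite{ABEPS}. The choice $p_2=(3-\sqrt5)/2$, $p_3=(\sqrt5-1)/2$ gives the bound $2+\sqrt5$ of Munagala and Wang \cite{MW}.

\section{Distortion of Ranked Pairs and Schulze}\label{sec:rp}

The following theorem implies both halves of \eqref{eq:kempe}.

\begin{theorem}\label{thm:main}
For every $n\ge2$, and however ties are broken, Ranked Pairs and the Schulze rule have distortion at most $2\lceil\sqrt n\rceil+3$ and at least $\sqrt{n-1}$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $w$ be the winner, $o$ an optimal candidate, and $D=h(w)$. By Lemma~\ref{lem:height}(a), $C(w)\le C(o)+mD$, so we may assume that $D>0$. Let $W$ be the set of voters who prefer $w$ to $o$, let $q=|W|$, and let $k=\lceil\sqrt n\rceil+1$.

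The path from $w$ to $o$ in Lemma~\ref{lem:path} has fewer than $n\le k(k-1)$ steps. Cut it into $k$ consecutive segments, possibly empty, of at most $k-1$ steps each. The height falls by $D$ in total, so it falls by at least $D/k$ between the ends of some segment. Let $A$ be the set of voters who support every step of this segment. Then $|A|\ge m-(k-1)q$.

By transitivity and Lemma~\ref{lem:height}(b), voters in $A$ have $2r_v\ge D/k$, and voters in $W$ have $2r_v\ge D$. So every voter satisfies
\[
2r_v\ \ge\ \frac Dk\,\bigl(\ind{v\in A}+(k-1)\,\ind{v\in W}\bigr).
\]
Summing over $v$,
\[
2C(o)\ \ge\ \frac Dk\,\bigl(m-(k-1)q+(k-1)q\bigr)\ =\ \frac{mD}{k}.
\]
Therefore $C(w)\le C(o)+mD\le(2k+1)\,C(o)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Name the candidates $x_0,\dots,x_{n-1}$. Let $k=\lceil\sqrt{n-1}\rceil$, and let $M$ be a positive integer. For each $j=0,\dots,k-1$, there are $M$ voters of \emph{type} $j$, with
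\[
d(v,x_i)=1+2\left\lfloor\frac{i+j}{k}\right\rfloor .
\]
There are also $M+1$ \emph{remote} voters, at distance $k$ from every candidate. All voters rank by distance, and among equidistant candidates prefer the larger index. Figure~\ref{fig:lower} shows an example.

\begin{figure}[htb]
\centering
\begin{tabular}{l|cccccccccc}
 & $x_0$&$x_1$&$x_2$&$x_3$&$x_4$&$x_5$&$x_6$&$x_7$&$x_8$&$x_9$\\ \hline
type 0 &1&1&1&3&3&3&5&5&5&7\\
type 1 &1&1&3&3&3&5&5&5&7&7\\
type 2 &1&3&3&3&5&5&5&7&7&7\\
remote &3&3&3&3&3&3&3&3&3&3
\end{tabular}
\caption{Distances for $n=10$ and $k=3$. Exactly one type distinguishes any two adjacent columns.}\label{fig:lower}
\end{figure}

We first check \eqref{eq:tri}. Since $n-1\le k^2$, all distances lie in $[1,2k+1]$. If $v$ is remote, then $d(v,x)=d(v,y)$. If $v'$ is remote, the right-hand side is at least $2k+1$. If neither is, then $d(v,x)\le d(v',x)+2$, and the two remaining terms are at least 1 each.

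Next, we find the winner. Type $j$ opposes $(x_i,x_{i-1})$ exactly when $k$ divides $i+j$. So each step of the path $x_{n-1},\dots,x_0$ has exactly $M$ opponents. Every \emph{upward} pair $(x_a,x_b)$, with $a<b$, is opposed by all $M+1$ remote voters, and is thus strictly lighter. A cycle needs an upward pair, so Ranked Pairs keeps the whole path and elects $x_{n-1}$. Any path into $x_{n-1}$ ends with an upward pair, so $s_{x_{n-1},y}>s_{y,x_{n-1}}$ for all $y\neq x_{n-1}$. Hence the Schulze rule also elects $x_{n-1}$.

Finally, $C(x_0)=(2M+1)k$. Passing from $x_{i-1}$ to $x_i$ adds 2 to the distances of exactly $M$ voters, so $C(x_{n-1})=C(x_0)+2M(n-1)$. As $M\to\infty$, the ratio of these costs tends to
\[
1+\frac{n-1}{k}\ \ge\ 1+\frac{n-1}{\sqrt{n-1}+1}\ \ge\ \sqrt{n-1}. \qedhere
\]
\end{proof}

\subsection{The Leading Constant}\label{sec:sharp}

The upper bound above uses the same segment for everyone. We save a factor of 2 by letting each voter cut the path at the steps that she opposes.

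\begin{proposition}\label{prop:sharp}
For every $n\ge2$, both rules have distortion at most $\sqrt{n-1}+10$.
\end{proposition}

\begin{proof}
Let $w,o,D>0,W,q$ and the path $x_1,\dots,x_\ell$ be as in the upper bound of Theorem~\ref{thm:main}, and put $t=\sqrt{n-1}\ge1$. Since $o$ is optimal, all heights are non-negative by Lemma~\ref{lem:height}(a). So the running minimum $g_i=\min_{j\le i}h(x_j)$ is non-increasing from $g_1=D$ to $g_\ell=0$.

If $v$ supports all steps from $x_a$ to $x_b$, then $g_a-g_b\le2r_v$. Indeed, either $g_b=g_a$, or $g_b=h(x_j)$ for some $a<j\le b$. In the second case, $g_a-g_b\le h(x_a)-h(x_j)\le2r_v$ by Lemma~\ref{lem:height}(b).

Let $\beta_v$ be the number of steps that $v$ opposes, and $\alpha_v$ the total fall of $g$ over the steps that she supports. The supported steps form at most $\beta_v+1$ runs, so $\alpha_v\le2r_v(\beta_v+1)$. Also $0\le\alpha_v\le D$. By the inequality of arithmetic and geometric means,
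\begin{equation}\label{eq:amgm}
\alpha_v\le\sqrt{2r_v\cdot D(\beta_v+1)}\le t\,r_v+\frac{D(\beta_v+1)}{2t}.
\end{equation}
There are at most $t^2$ steps, each with at most $q$ opponents, and voters in $W$ have $r_v\ge D/2$. Hence
\[
\sum_{v\notin W}\alpha_v\ge(m-2q)D,\qquad
\sum_{v\notin W}r_v\le C(o)-\frac{qD}{2},\qquad
\sum_{v\notin W}(\beta_v+1)\le t^2q+m .
\]
When we sum \eqref{eq:amgm} over $v\notin W$, the two terms $tqD/2$ cancel, leaving
\[
(m-2q)D\le t\,C(o)+\frac{mD}{2t}.
\]
Since $qD\le2C(o)$, this gives $mD\,\bigl(1-\frac1{2t}\bigr)\le(t+4)\,C(o)$. Therefore
\[
mD\le\Bigl(t+\frac{9t}{2t-1}\Bigr)C(o)\le(t+9)\,C(o),
\]
and $C(w)\le C(o)+mD\le(t+10)\,C(o)$.
\end{proof}

\section{Conclusions}

The distortion of Ranked Pairs and of the Schulze rule lies between $\sqrt{n-1}$ and $\sqrt{n-1}+10$. The upper bounds hold for any rule whose winners satisfy Lemma~\ref{lem:path}. We have not tried to optimize the additive constant. It would be interesting to know the exact distortion for each $n$, and whether it is the same for the two rules.

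\end{document}
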